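\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Eigenvalue statistics for a perturbed lattice]
{Poisson statistics of the eigenvalues for a randomly perturbed lattice with long range potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The local statistics of the eigenvalues are determined for the Schr\"odinger operator whose scatterers form a randomly perturbed lattice in $\R^d$. The single site potential may have either sign and decays like $|x|^{-\alpha}$, where $\alpha>\max\{d-2,0\}$. In particular it need not be summable, and the Coulomb tail in the plane is included. At every low energy inside the spectrum, the density of states is shown to be continuous and positive, and the rescaled eigenvalues are shown to converge to a Poisson process. The spectrum there is pure point and simple. Apart from the positivity, the same results are obtained near any energy at which a finite volume criterion for localization is satisfied.
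\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the random Schr\"odinger operator
\begin{equation}\label{operator}
H_\xi=-\Delta+V_\xi,\qquad
V_\xi(x)=V_0(x)+\sum_{q\in\Z^d}\{u(x-q-\xi_q)-u(x-q)\}
\end{equation}
on $L^2(\R^d)$, $d\ge1$. We work under three assumptions.
(i) The displacements $\xi_q\in\R^d$ are independent, with the common density $\exp(-|x|^\theta)/Z(d,\theta)$ for some $\theta>0$.
(ii) The function $u$ is real and of class $C^1$, is smooth outside a ball, and satisfies
\begin{equation}\label{decay}
u(x)=C_0|x|^{-\alpha}(1+o(1)),\qquad \partial^\beta u(x)=O(|x|^{-\alpha-|\beta|})
\end{equation}
as $|x|\to\infty$ for all multi-indices $\beta$, where $C_0\neq0$ and $\alpha>\max\{d-2,0\}$.
(iii) The potential $V_0$ of the perfect crystal is continuous and $\Z^d$-periodic. If $\alpha>d$, we take $V_0=\sum_qu(\cdot-q)$, so that
$$V_\xi(x)=\sum_{q\in\Z^d}u(x-q-\xi_q).$$
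The convergence of the series in \eqref{operator} is checked in Section \ref{Appendix}. We set $E_-=0$ if $u\ge0$ and $\alpha>d$, and $E_-=-\infty$ otherwise.

Let $E_1^L\le E_2^L\le\cdots$ be the Dirichlet eigenvalues of $H_\xi$ on the box $\Lambda_L=(-L/2,L/2)^d$. The integrated density of states
$$N(E)=\lim_{L\to\infty}L^{-d}\,\#\{j:E_j^L\le E\}$$
exists almost surely and in the mean (cf.\ \cite{KM82,PF92}). For $\alpha>d$, Fukushima and Ueki \cite{FU10} studied the asymptotics of $N(E)$ as $E\downarrow E_-$, for both positive and negative $u$. Their results count the low lying eigenvalues. We determine how the individual eigenvalues are arranged, that is, we find the limit of the point process
$$\Xi_{L,E}=\sum_j\delta_{L^d(E_j^L-E)}.$$

\begin{thm}\label{main}
There exists $E_0>E_-$ such that the following hold for $J=(E_-,E_0)$.
\begin{itemize}
\item[(a)] $N$ is differentiable on $J$, and $N'$ is locally H\"older continuous.
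\item[(b)] Almost surely, the spectrum of $H_\xi$ in $J$ is pure point, all the eigenvalues in $J$ are simple, and their eigenfunctions decay exponentially.
\item[(c)] For every $E\in J$, the process $\Xi_{L,E}$ converges in law as $L\to\infty$ to the Poisson process on $\R$ with the intensity $N'(E)$.
\end{itemize}
Moreover $N'(E)>0$ for every $E\in J$.
\end{thm}

For (a)--(c), the lowness of the energy is used only to verify a condition on one large box. To state it, we write $Q_r(x)=x+\Lambda_{2r+1}$ for $x\in\Z^d$, and $\chi_x$ for the indicator function of $Q_0(x)$. A \emph{rectangle} is a product of open intervals, bounded or not. Let $D$ be a rectangle and let $W$ be continuous on the closure of $Q_r(x)$. We call $\psi\in H^1(Q_r(x))$ a \emph{solution for $W$} if $\psi=0$ outside $D$ and $-\Delta\psi+W\psi=0$ in $D\cap Q_r(x)$. We say that $W$ is \emph{$\gamma$-good} on $Q_r(x)$ if all such solutions satisfy
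$$\|\chi_x\psi\|\le\gamma\max_{|y-x|_\infty\le r}\|\chi_y\psi\|,$$
where $\|\cdot\|$ is the $L^2$-norm.

\begin{thm}\label{criterion}
There exists $p_0=p_0(d,\alpha)$ such that, for any $E_1\in\R$, there is an $L^*$ with the following property. Let $E^*\le E_1$ and let $L_0\ge L^*$ be an integer. Suppose that for each rectangle $D$,
\begin{equation}\label{crit}
\P\big(V_\xi-E^*\text{ is $1/4$-good on }Q_{L_0}(0)\big)\ge1-L_0^{-p_0}.
\end{equation}
Then {\upshape(a)--(c)} hold on an open interval $J$ containing $E^*$.
\end{thm}

Typical examples are $u(x)=\pm(1+|x|^2)^{-\alpha/2}$. For $d=2$ and $\alpha=1$, this is the unscreened Coulomb potential of a layer of ions parallel to the plane of the electron. Here the underlying lattice is essential, since the potential of a Poisson configuration has infinite variance when $\alpha\le d/2$. The dependence in \eqref{operator} is nevertheless strong. The scatterers at distance larger than $L$ produce fluctuations of the order $L^{d/2-\alpha-1}$, which exceed the mean level spacing $L^{-d}$ when $\alpha<3d/2-1$. Our method relies on this long range effect. It does not cover compactly supported $u$, nor the harmonic tail $\alpha=d-2$. Unlike \cite{FU10}, we do not allow local singularities, and we need the derivative bounds in \eqref{decay}.

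Poisson statistics were first proved by Molchanov \cite{Mol81} in one dimension and by Minami \cite{Min96} for the lattice Anderson model. Minami's bound on the probability of two close eigenvalues depends on rank one perturbations. Klopp treated a class of one-dimensional operators \cite{Klo14} and some lattice potentials with long range correlations \cite{Klo12}. In the multidimensional continuum, Hislop, Kirsch and Krishna \cite{HKK20} treated point interactions with random strengths. Dietlein and Elgart \cite{DE21} obtained the Poisson limit at almost every low energy for alloy type potentials whose single site potential is nonnegative, compactly supported and satisfies a covering condition. These operators are monotone in the random variables, whereas \eqref{operator} is not.

For randomly located scatterers with compactly supported potentials, localization was proved by Germinet, Hislop and Klein \cite{GHK07} for the Poisson model, and by Klopp, Loss, Nakamura and Stolz \cite{KLNS12} for bounded displacements under a symmetry assumption. We know of no published result on the eigenvalue statistics of a displacement model with $d\ge2$. Summable tails in alloy type models were studied by Kirsch, Stollmann and Stolz \cite{KSS98} and by Chulaevsky \cite{Chu16,Chu17}. The latter showed that distant scatterers smooth the finite volume density of states by shifting the potential almost uniformly, and pointed out that displacements have the same effect.

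Our proof starts from a strengthening of this last observation. By moving finitely many distant scatterers, we can add to the potential on a box any small polynomial, with high accuracy and almost no change of the probability. This allows us to cancel the influence of the exterior, so that distant boxes become independent up to a \emph{multiplicative} error. It also allows us to split any pair of exponentially localized states. As in \cite{DE21}, we combine a splitting of levels with a shift of the energy. In place of their Cartan type estimate, we use the concavity of sums of eigenvalues, which follows from Ky Fan's principle \cite{Fan49}. The multiscale analysis follows the scheme of \cite{FS83,vDK89}, and the simplicity is deduced from the estimate on two levels as in \cite{KM06}. For the use of a spectral shift to bound the density of states from below, cf.\ \cite{DGHKM18}.

The effect of the distant scatterers is studied in Section \ref{sec-distant}. Sections \ref{sec-criterion} and \ref{sec-main} contain the proofs of Theorems \ref{criterion} and \ref{main}, respectively. Three elementary lemmas are collected in Section \ref{Appendix}.

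\section{Effect of the distant scatterers}\label{sec-distant}
We write $V=V_\xi$ and $w_q=u(\cdot-q-\xi_q)-u(\cdot-q)$. The Dirichlet operator $-\Delta+W$ on $D$ is denoted by $H_D^W$, and $H_D=H_D^V$. Distances between potentials are taken in the supremum norm, and $C(Q)$ is the space of real continuous functions on the closure of $Q$. We fix $E_1$ and consider only energies below $E_1+1$. Constants may depend on $E_1$, but never on the domain or on the position of a cube.

A quantity is called \emph{negligible} if it is $O(\ell^{-n})$ for every $n$, where $\ell$ is the scale under consideration. By Lemma \ref{potential}, the event that $V<-\ell/2$ somewhere in $Q_\ell(z)$ has negligible probability. Let $\cN_\ell$ be the number of eigenvalues of $H_{Q_\ell(z)}$ below $E_1+5$. It dominates the corresponding number for any subdomain. The same lemma and the Neumann bracketing into unit cubes give
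\begin{equation}\label{weyl}
\E[\cN_\ell^{\,n}]\le C_n\ell^{dn}.
\end{equation}

\subsection{Decoupling and polynomial shifts}
Set $b=2\alpha+3$ and $\e_0=\min\{\theta,1/2\}$. With $\sigma>0$ as in Lemma \ref{potential}, we fix an integer $\kappa\ge5$ such that $(\kappa-1)\sigma\ge2\alpha+4$.

\begin{prop}\label{key}
For any $k,n\in\N$ there exists $C$ such that the following holds for $\ell\ge C$. Let $z_1,\dots,z_k\in\Z^d$ satisfy $|z_i-z_j|_\infty\ge\ell^\kappa$ for $i\ne j$. Let
$$P_i(x)=\sum_{|\beta|\le n}c_{i,\beta}(x-z_i)^\beta,\qquad |c_{i,\beta}|\le\ell^{-b-2|\beta|},$$
and let $G_i:C(Q_\ell(z_i))\to[0,\ell^n]$ have Lipschitz constants at most $\ell^n$. Then
$$\Big|\E\prod_iG_i(V)-\prod_i\E G_i(V+P_i)\Big|\le C\ell^{-\e_0}\prod_i\E G_i(V+P_i)+C\ell^{-n}.$$
\end{prop}

The point is that $\kappa$ does not depend on the accuracy $n$. We first show that the tail of $u$ generates all polynomials.

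\begin{lem}\label{span}
For any $M$, the vectors $(\partial^\beta\partial_e|y|^{-\alpha})_{|\beta|\le M}$, where $y\neq0$ and $e$ is a coordinate direction, span the whole space.
\end{lem}

\begin{proof}
Otherwise $\nabla P(\partial)|y|^{-\alpha}=0$ on $\R^d\setminus\{0\}$ for a polynomial $P\ne0$. By homogeneity we may assume that $P$ is homogeneous, and then $P(\partial)|y|^{-\alpha}=0$. Write $P=\sum_i|x|^{2i}h_i$ with homogeneous harmonic polynomials $h_i$ of distinct degrees. For a homogeneous harmonic $h$ of degree $j$, we have
\begin{align*}
\Delta|y|^{-a}&=a(a+2-d)|y|^{-a-2},\\
h(\partial)|y|^{-a}&=(-1)^ja(a+2)\cdots(a+2j-2)h(y)|y|^{-a-2j}.
\end{align*}
None of these coefficients vanishes for $a\ge\alpha$. Thus a combination of the $h_i$ with nonzero coefficients vanishes on the unit sphere. By orthogonality all $h_i$ are zero, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
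Put $\rho=\ell^2$, $R=\ell^{\kappa-1}$ and
$$V_i=V_0+\sum_{|q-z_i|_\infty\le R}w_q.$$
The fields $V_i$ are independent. It suffices to show, for every $n'$, that
\begin{equation}\label{key-1}
\E\prod_iG_i(V)=(1+O(\ell^{-\e_0}))\prod_i\E G_i(V_i+P_i)+O(\ell^{-n'}).
\end{equation}
Indeed, the same formula for one cube, with the functional $G_i(\cdot+P_i)$ and the zero polynomial, compares $\E G_i(V_i+P_i)$ with $\E G_i(V+P_i)$.

Take $M\ge kn+n'$. By Lemma \ref{span} we can choose finitely many pairs $(y_j,e_j)$ whose vectors form a basis. By continuity the $y_j$ may be taken distinct. Let $q_{ij}$ be a lattice point nearest to $z_i-\rho y_j$, and set $s_{ij}=e_j\cdot\xi_{q_{ij}}$. We condition on all the other coordinates of $\xi$. Let $\pi$ be the conditional density of $s=(s_{ij})$. Let $\omega=\min\{1,1/\theta\}/2$, and let $S$ be the cube $\{|s|_\infty\le\ell^\omega\}$.

On $Q_\ell(z_i)$ we write
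$$V_i=U_i+T_i(s),\qquad V=U_i+T_i(s)+F_i(s),$$
where $T_i=\sum_jw_{q_{ij}}$, $F_i=\sum_{|q-z_i|_\infty>R}w_q$, and $U_i$ does not depend on $s$. We discard a set of conditions of negligible probability. Then the remaining coordinates of each $\xi_{q_{ij}}$ are bounded by $\ell^\omega$. Moreover, for $s\in S$,
\begin{equation}\label{key-2}
|\partial^\beta F_i(s)|\le C\ell R^{-\sigma-|\beta|}\quad\text{on }Q_\ell(z_i),\qquad|\beta|\le M+1.
\end{equation}
Here we applied Lemma \ref{potential}(ii) to the sum without the sites $q_{i'j}$, and \eqref{decay} to the finitely many other terms.

Define the scaled jet $\jmath_i(w)=(\rho^{\alpha+1+|\beta|}\partial^\beta w(z_i))_{|\beta|\le M}$, and put
$$\Phi(s)=(\jmath_i(T_i(s)))_i,\qquad\Psi(s)=(\jmath_i(F_i(s)-P_i))_i.$$
By \eqref{decay} and the Arzel\`a--Ascoli theorem, $\rho^\alpha u(\rho\,\cdot)$ converges to $C_0|\cdot|^{-\alpha}$ with all derivatives, locally uniformly away from $0$. Hence $D\Phi$ converges, uniformly on $2S$, to a fixed invertible matrix, and $D^2\Phi$ is bounded there. By \eqref{key-2} and the choices of $\kappa$ and $b$, we have $\Psi=O(1/\ell)$ on $S$. Also $D\Psi=O((\rho/R)^{\alpha+1})=O(1/\ell)$.

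By the contraction principle, the equation
$$\Phi(\tau(s))=\Phi(s)+\Psi(s)$$
has a solution $\tau(s)=s+O(1/\ell)$ for $s\in S$. Differentiation gives $D\tau=I+O(1/\ell)$. Therefore $\tau$ is injective on $S$ and $\tau(S)\supset S/2$. From the form of the density of $\xi_q$, we get
$$\pi(s)=(1+O(\ell^{-\e_0}))\,\pi(\tau(s))\,|\det D\tau(s)|.$$

The difference between $V$ at $s$ and $V_i+P_i$ at $\tau(s)$ is
$$T_i(s)+F_i(s)-T_i(\tau(s))-P_i.$$
It vanishes to order $M$ at $z_i$, and its derivatives of order $M+1$ are $O(\rho^{-M-1})$ on $Q_\ell(z_i)$. Thus it is $O(\ell^{-M-1})$ on this cube, and the corresponding values of $\prod_iG_i$ differ by $O(\ell^{-n'})$. We change the variable from $s$ to $\tau(s)$ and integrate over the conditions. Since the event $s\notin S/2$ has negligible probability, we obtain \eqref{key-1}.
\end{proof}

When we apply this proposition to a trace, we replace the potential $W$ by $\max\{W,-\ell\}$. By Lemma \ref{trace}(i), the functional and its Lipschitz constant are then bounded by a power of $\ell$. The change in the expectation is negligible by \eqref{weyl} and the Schwarz inequality.

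\subsection{Estimates for one and two eigenvalues}
For a polynomial $P$, let $\cC(D,P,E,\delta)$ be the open set of potentials $W$ for which there are unit vectors $\varphi_1,\varphi_2$ satisfying
$$\|(H_D^W-E)\varphi_i\|<\delta\quad(i=1,2),\qquad(\varphi_1,P\varphi_1)-(\varphi_2,P\varphi_2)>1.$$

\begin{prop}\label{minami}
Let $D\subset Q_\ell(z)$ be open, $0<\delta\le1$ and $n\in\N$.

{\upshape(i)} We have $\P(\dist(E,\sigma(H_D))\le\delta)\le C\ell^{b+d}\delta+C_n\ell^{-n}$.

{\upshape(ii)} Let $P$ be a polynomial in $x-z$ of degree at most $M$, with coefficients bounded by $\ell^M$, and put $b_M=2b+7M+3d$. Then
$$\P(V\in\cC(D,P,E,\delta))\le C_M\ell^{b_M}\delta^2+C_{M,n}\ell^{-n}.$$

{\upshape(iii)} If in addition $\delta\ge\ell^{-n}$ and $J$ is an interval of length at most $1$, then
$$\P(V\in\cC(D,P,E,\delta)\text{ for some }E\in J)\le C_{M,n}\ell^{b_M}\delta.$$
\end{prop}

\begin{proof}
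By monotonicity in $\delta$ we may assume $\delta\ge\ell^{-n}$. In (i) and (ii), we majorize the indicator of the event by a functional with the Lipschitz constant $1/\delta$, which is in turn majorized by the indicator of the event with $2\delta$. We then use Proposition \ref{key} with $k=1$.

For (i), we average over the constant shifts $|s|\le\ell^{-b}$. The set of $s$ with $\dist(E-s,\sigma(H_D))\le2\delta$ has measure at most $4\delta\cN_\ell$, and (i) follows.

For (ii), we average over the shifts $s+tP$ with $|s|\le\ell^{-b}/2$ and $|t|\le\ell^{-b-3M}/2$. Let $T$ be the set of $t$ in this range such that $V+tP\in\cC(D,P,E-s,2\delta)$ for some $s$ in this range. For each $t$, these $s$ form a set of measure at most $4\delta\cN_\ell$. Since $\|P\|_\infty\le C_M\ell^{2M}$ on $D$, it is enough to show
\begin{equation}\label{T}
|T|\le C\cN_\ell^2(1+\|P\|_\infty)^2\delta.
\end{equation}
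Put $w=32(1+\|P\|_\infty)\delta$. We may assume $w\le1$, since otherwise (ii) is trivial.

Let $\lambda_1(t)\le\lambda_2(t)\le\cdots$ be the eigenvalues of $H_D+tP$, and let $S_i=\lambda_1+\cdots+\lambda_i$. By Ky Fan's principle, $S_i(t)$ is the minimum of $\Tr\Pi(H_D+tP)$ over the orthogonal projections $\Pi$ of rank $i$. Hence $S_i$ is concave on $\R$, with slopes bounded by $i\|P\|_\infty$. For any $\tau>0$ it follows that
\begin{equation}\label{concave}
\int_\R\{2S_i(t)-S_i(t+\tau)-S_i(t-\tau)\}\,dt\le2i\|P\|_\infty\tau^2,
\end{equation}
and the integrand is nonnegative.

Let $t\in T$, with corresponding $s$, $\varphi_1$ and $\varphi_2$. We project $\varphi_1$ and $\varphi_2$ to the spectral subspace of $H_D+tP$ for $[E-s-w,E-s+w]$, and normalize them. Each vector changes by at most $4\delta/w$. Thus the new vectors satisfy $(\varphi_1,P\varphi_1)-(\varphi_2,P\varphi_2)>1/2$.

Let $\lambda_i(t)$ be the first eigenvalue in this interval, so that $i\le\cN_\ell$. As a trial space for $S_i(t+\tau)$, we take the span of the first $i-1$ eigenvectors at $t$ together with $\varphi_2$. For $S_i(t-\tau)$, we take the same eigenvectors together with $\varphi_1$. This gives
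$$S_i(t+\tau)+S_i(t-\tau)\le2S_i(t)+4w-\tau/2.$$
For $\tau=16w$, the integrand in \eqref{concave} is therefore at least $\tau/4$ at $t$. Summing over $i\le\cN_\ell$, we obtain \eqref{T}.

Finally, (iii) follows from (ii) by covering $J$ with a grid of mesh $\delta$.
\end{proof}

\section{Proof of Theorem \ref{criterion}}\label{sec-criterion}
\subsection{Proof of Theorem \ref{criterion} (I): Multiscale analysis}
We fix
$$A=2\kappa,\qquad p=2A^2d,\qquad p_0=p+1,\qquad a_0=p_0+b+2d+1.$$
Let $\delta_l^\gamma(y;W)$ be the distance in $C(Q_l(y))$ from $W$ to the set of potentials that are not $\gamma$-good. Given an interval $J$ of length at most $1$, we call $(l,\gamma)$ \emph{admissible} if $\gamma\le1/2$ and
$$\P\big(\delta_l^\gamma(y;V-E)<l^{-a_0}\big)\le l^{-p}$$
for all $E\in J$, $y\in\Z^d$ and rectangles $D$.

\begin{prop}\label{msa}
Assume \eqref{crit} with $L_0$ sufficiently large, and put $L_k=L_0^{A^k}$. Then there exist an open interval $J\ni E^*$, a constant $m>0$ and numbers $\gamma_k\le e^{-2mL_k}$ such that all the pairs $(L_k,\gamma_k)$ are admissible.
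\end{prop}

For $l^A\le L\le l^{A^2}$, let $\cS_K(L,x)$ be the set of $W\in C(Q_L(x))$ with the following two properties. First, $W\ge-L$. Second, for every $E\in J$, the sites $y\in Q_{L-l}(x)$ with $\delta_l^\gamma(y;W-E)\le l^{-a_0}/4$ can be covered by $K$ cubes of radius $l^\kappa$. Note that $l^\kappa\le\sqrt L$.

\begin{lem}\label{sparse}
For any $n$ there exist $K$ and $l_n$ such that $\P(V\notin\cS_K(L,x))\le L^{-n}$ whenever $(l,\gamma)$ is admissible and $l\ge l_n$.
\end{lem}

\begin{proof}
The first property fails with negligible probability. Suppose that the second one fails. Then there are an energy $E$ in a grid of mesh $l^{-a_0}/4$ and $K+1$ sites $y_i$, at mutual distances larger than $l^\kappa$, such that $\delta_l^\gamma(y_i;V-E)\le l^{-a_0}/2$. We apply Proposition \ref{key} to
$$G_i(W)=\min\{1,(2-2l^{a_0}\delta_l^\gamma(y_i;W-E))_+\}.$$
Each choice of $E$ and $(y_i)$ then has probability at most $3l^{-p(K+1)}\le3L^{-2d(K+1)}$ for large $l$. There are at most $Cl^{a_0}(3L)^{d(K+1)}$ choices. It remains to take $K$ large.
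\end{proof}

\begin{lem}\label{determ}
Fix $K$ and $a$, and let $l$ be large and $\gamma\le1/2$. Suppose that $W\in\cS_K(L,x)$, $\|W'-W\|_\infty\le l^{-a_0}/4$, $E\in J$ and
$$\dist\big(E,\sigma(H^{W'}_{D\cap Q_r(x)})\big)\ge L^{-a}\quad\text{for all integers }0\le r\le L.$$
Then $W'-E$ is $\gamma'$-good on $Q_L(x)$ with $\gamma'=\gamma^{(1-L^{-1/4})L/l}$.
\end{lem}

\begin{proof}
Let $\psi$ be a solution, and put $g(r)=\max_{|y-x|_\infty\le r}\|\chi_y\psi\|$ and $R=l^\kappa$. Remove from $[0,L-l]$ the values of $|y-x|_\infty$ taken on the $K$ cubes. At most $K+1$ intervals of integers remain. Let $[r_1,r_2]$ be one of them with $r_2-r_1\ge4R$.

For $r=|y-x|_\infty\in[r_1,r_2-l]$, the potential $W'-E$ is $\gamma$-good on $Q_l(y)$. We iterate this property until the distance from $x$ leaves $[r_1,r_2-l]$, and obtain
$$\|\chi_y\psi\|\le\max\{\gamma^{(r-r_1)/l}g(r_1),\ \gamma^{(r_2-l-r)/l}g(r_2)\}.$$
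Now take $r=r_1+R$, and let $\vartheta$ be the cutoff function in Lemma \ref{solution}(i). Since $\vartheta\psi=-(H^{W'}_{D\cap Q_r(x)}-E)^{-1}[\Delta,\vartheta]\psi$, that lemma gives
$$g(r_1)\le L^{a+d+1}\max_{r-2\le|y-x|_\infty\le r}\|\chi_y\psi\|.$$
For large $l$ we have $L^{a+d+1}\gamma^{(R-2)/l}\le1/2$. Combining the two estimates, we get $g(r_1)\le\gamma^{(r_2-r_1-3R)/l}g(r_2)$.

As $g$ is nondecreasing, these inequalities can be multiplied to give
$$g(0)\le\gamma^{(L-10(K+1)R)/l}g(L).$$
The claim follows from $R\le\sqrt L$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{msa}]
By stationarity it suffices to consider cubes centered at $0$. Let $Q=Q_{L_0}(0)$. By \eqref{crit} and Proposition \ref{minami}(i), the following hold with probability at least $1-CL_0^{-p_0}$: the potential $V-E^*$ is $1/4$-good, and $\mathcal R=(H_{D\cap Q}-E^*)^{-1}$ has norm at most $L_0^{p_0+b+d}$.

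On this event, let $\|W-(V-E^*)\|_\infty\le2L_0^{-a_0}$ and let $\psi$ be a solution for $W$. Put $\psi_1=\mathcal R(W-V+E^*)\psi$. Then $\psi+\psi_1$ is a solution for $V-E^*$, and $\|\psi_1\|\le CL_0^{-1}\max_y\|\chi_y\psi\|$. Hence $W$ is $1/2$-good. This shows that $(L_0,1/2)$ is admissible for $J=\{|E-E^*|<L_0^{-a_0}/2\}$.

Suppose that $(l,\gamma)=(L_k,\gamma_k)$ is admissible, and let $L=L_{k+1}$ and $E\in J$. We use Lemma \ref{sparse} with $n=p+1$, and Proposition \ref{minami}(i). With probability at least $1-L^{-p}$, we have $V\in\cS_K(L,0)$, and the spectra of all $H_{D\cap Q_r(0)}$, $r\le L$, are at distance at least $2L^{-a_0}$ from $E$. Lemma \ref{determ} then applies to every $W'$ within $L^{-a_0}$ of $V$. So $(L,\gamma')$ is admissible. Since $\prod_k(1-L_k^{-1/4})>0$, the induction gives the claim.
\end{proof}

From now on $J$ and $m$ are fixed. For large $L$, the set $\cS_K(L,x)$ is defined with the pair $(l,\gamma)=(L_k,\gamma_k)$ for which $L_k^A\le L<L_k^{A^2}$. Then $\gamma$ is negligible on the scale $L$, and $\gamma'\le e^{-mL}$.

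Fix a compact interval $J_0\subset J$ and $t_0\in(0,1)$ such that $J_0+[-t_0,t_0]\subset J$. For $r\in\N$ and $0\le t\le t_0$, let $F_r^t(x)$ be the set of $W\in C(Q_{2r}(x))$ having one of the following properties:
\begin{itemize}
\item $\min W<-r+t$;
\item there are $E\in J_0+[-t,t]$ and a site $y$ with $|y-x|_\infty=r$ such that $W-E$ is $e^{-mL}$-good on neither $Q_L(x)$ nor $Q_L(y)$, where $L=\lfloor r/3\rfloor$.
\end{itemize}

\begin{lem}\label{twobox}
For any $n$ there exists $a$ such that $\P(\dist(V,F_r^{t_0}(x))<r^{-a})\le r^{-n}$ for all large $r$, uniformly in $x$ and $D$.
\end{lem}

\begin{proof}
By Lemma \ref{sparse}, we may assume that $V\ge2-r$ on $Q_{2r}(x)$ and that $V\in\cS_K(L,y)$ for all $|y-x|_\infty\le r$. Take $a\ge a_0$, and suppose that some $W\in F_r^{t_0}(x)$ is within $r^{-a}$ of $V$, with corresponding $E$ and $y$. By Lemma \ref{determ}, there are $r_1,r_2\le L$ such that both $H_{D\cap Q_{r_1}(x)}$ and $H_{D\cap Q_{r_2}(y)}$ have an eigenvalue within $2L^{-a}$ of $E$.

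The two cubes are separated by a slab of width larger than $1$. Hence $V\in\cC(D',P,E,2L^{-a})$, where $D'$ is the union of the two domains and $P$ is a coordinate function centered at $x$, up to sign. By Proposition \ref{minami}(iii), the total probability of these events is $O(r^{d+2+b_1-a})$.
\end{proof}

\subsection{Proof of Theorem \ref{criterion} (II): Density of states}
Part (a) is a consequence of the first assertion below. The second assertion will be used in Subsection \ref{sub-poisson}.

\begin{prop}\label{dos}
There exist a H\"older continuous function $\nu$ on $J_0$ and a constant $C$ with the following properties for all bounded rectangles $D$ and $x\in\Z^d$.

{\upshape(i)} In the interior of $J_0$, the measure $I\mapsto\E\Tr\chi_x1_I(H_D)$ has a density $\nu_{D,x}\le C$. If $Q_\ell(x)\subset D$, then $|\nu_{D,x}-\nu|\le C\ell^{-\e_0}$.

{\upshape(ii)} For any interval $I$ in the interior of $J_0$ and any $r\in\N$,
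$$\E\big[\Tr\chi_x1_I(H_D):V\in F_r^0(x)\big]\le Cr^{-2}|I|.$$
\end{prop}

Indeed, averaging (i) over the sites of $\Lambda_L$ gives $dN=\nu\,dE$. Since $J_0$ is arbitrary, (a) follows. For the proof we need a locality property of the trace.

\begin{lem}\label{local}
Let $D,D'\subset Q_{\ell^n}(x)$ be rectangles which coincide in $Q_\ell(x)$. Let $f$ be supported in $J$, with $\|f\|_\infty\le\ell^n$ and $\Lip f\le\ell^n$. Then
$$\E\,|\Tr\chi_x(f(H_D)-f(H_{D'}))|\le C_n\ell^{-n}.$$
\end{lem}

\begin{proof}
By Lemma \ref{sparse}, \eqref{weyl} and the Schwarz inequality, we may restrict ourselves to the event $V\in\cS_K(\ell,x)$ with $K$ large. Using a piecewise linear partition of unity, we split $f$ into $O(l^{a_0})$ pieces. Each piece is supported within $l^{-a_0}/4$ of some $E\in J$, and its Lipschitz constant is bounded by a power of $\ell$.

For each piece there is $r\in[4,\ell/2]$ such that $\delta_l^\gamma(y;V-E)>l^{-a_0}/4$ whenever $r-2\le|y-x|_\infty\le r$. Let $\psi$ be a normalized eigenfunction of $H_D$ or $H_{D'}$ with the eigenvalue in the support of the piece. Then $\|\chi_y\psi\|\le\gamma$ at these sites. By Lemma \ref{solution}(i), $\|[\Delta,\vartheta]\psi\|\le C\ell^d\gamma$, which is negligible. Lemma \ref{trace}(ii) and \eqref{weyl} complete the proof.
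\end{proof}

\begin{proof}[Proof of Proposition \ref{dos}]
For (i), we put $G_t=1$. For (ii), we put
$$G_t(W)=(1-r^a\dist(W,F_r^t(x)))_+$$
and consider only $\ell\ge2r$. Here $a$ is given by Lemma \ref{twobox} for $n=4b+2d+4$. In both cases $G_t$ is nondecreasing in $t$, and $G_t(W+s)\le G_{t+|s|}(W)$ for constants $s$. Define
$$\mathcal A_\ell(f,t)=\E\big[G_t(V)\Tr\chi_xf(H_{D\cap Q_\ell(x)})\big],\qquad k_\ell(s)=\ell^{2b}(1-\ell^{2b}|s|)_+.$$

Let $f\ge0$ satisfy $\int f=1$, $\|f\|_\infty\le\ell^{8b}$ and $\Lip f\le\ell^{8b}$. Assume that $\supp f\subset J_0+[-t,t]$ and $t+\ell^{-2b}\le t_0$. We apply Proposition \ref{key} on $Q_{\ell^2}(x)$ with a constant shift $|s|\le\ell^{-2b}$, and average with respect to $k_\ell(s)\,ds$. Then we reduce the cube to $Q_\ell(x)$ by Lemma \ref{local}. The result is
\begin{equation}\label{step}
\mathcal A_{\ell^2}(f,t)\le(1+C\ell^{-\e_0})\,\mathcal A_\ell(f*k_\ell,t+\ell^{-2b})+C\ell^{-2}.
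\end{equation}
When $G_t=1$, the reverse inequality also holds, with $-C$ in place of $C$.

Since $\|f*k_\ell\|_\infty\le\ell^{2b}$ and $\Lip(f*k_\ell)\le\ell^{4b}$, we can iterate \eqref{step} downwards along the scales $\ell^{2^j}$. Let $f\ge0$ be any Lipschitz function supported in $J_0$ with $\int f=1$. We start from a scale so large that the cube contains $D$ and $f$ satisfies the above bounds, and we let this scale tend to infinity. For all $\ell$ larger than a constant $\ell_0$, we obtain
\begin{equation}\label{iterated}
\E[G_0(V)\Tr\chi_xf(H_D)]\le(1+C\ell^{-\e_0})\,\mathcal A_\ell(f*K_\ell,t_0)+C\ell^{-2},
\end{equation}
where $K_\ell=k_\ell*k_{\ell^2}*k_{\ell^4}*\cdots$. The reverse inequality again holds when $G_t=1$. The constants do not depend on $f$, and we have $\|K_\ell\|_\infty\le\ell^{2b}$ and $\Lip K_\ell\le\ell^{4b}$.

Let $G_t=1$. Taking $\ell=\ell_0$ and using \eqref{weyl}, we see that the density $\nu_{D,x}$ exists and is uniformly bounded. Put
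$$\nu_\ell(E)=\E\Tr\chi_0K_\ell(H_{Q_\ell(0)}-E).$$
If $Q_\ell(x)\subset D$, then the two-sided form of \eqref{iterated} gives
$$\nu_{D,x}=(1+O(\ell^{-\e_0}))\nu_\ell+O(\ell^{-2})\quad\text{a.e.}$$
Hence the $\nu_\ell$ are uniformly bounded, and $|\nu_{D,x}-\nu_\ell|\le C\ell^{-\e_0}$. Since $D$ may be arbitrarily large, $\nu_\ell$ converges uniformly to a function $\nu$ at the rate $\ell^{-\e_0}$. As $\Lip\nu_\ell\le C\ell^{4b+d}$, the limit is H\"older continuous. This proves (i).

For (ii), we may assume that $r$ is large, by (i). With $\ell=2r$, the right hand side of \eqref{iterated} is at most
$$Cr^{2b}\,\E[\cN_{2r}^2]^{1/2}\,\P(G_{t_0}(V)>0)^{1/2}+Cr^{-2}\le Cr^{-2}.$$
Since $G_0=1$ on $F_r^0(x)$, (ii) follows.
\end{proof}

\subsection{Proof of Theorem \ref{criterion} (III): Localization and simplicity}
For $R\ge1$, let $\cK_R$ be the set of real functions $\psi\in H^1(\R^d)$ with $\|\psi\|=1$, $\|\nabla\psi\|\le R$ and $\|e^{|x|/R}\psi\|\le R$.

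\begin{lem}\label{separate}
For each $R$ there is a finite set $\mathcal P_R$ of polynomials with the following property. Let $\psi_1\in\cK_R$, and let $\psi_2$ be a translate of an element of $\cK_R$ which is orthogonal to $\psi_1$. Then there are $P\in\mathcal P_R$ and unit vectors $\varphi_1,\varphi_2$ in the span of $\psi_1,\psi_2$ such that
$$(\varphi_1,P\varphi_1)-(\varphi_2,P\varphi_2)>2.$$
\end{lem}

\begin{proof}
The first moments of $\psi^2$ are bounded on $\cK_R$. So if the translation is large, one of the polynomials $\pm x_j$ works with $\varphi_i=\psi_i$. Otherwise both functions belong to $\cK_{R'}$ for some $R'=R'(R)$. The orthonormal pairs in $\cK_{R'}$ form a compact set in every polynomially weighted $L^2$-space, and the required inequality is an open condition. It is therefore enough to treat one pair.

The function $(\psi_1+i\psi_2)^2$ is not zero, and its Fourier transform is real analytic. Hence it has a nonzero moment. Thus, for some monomial $P$, either $(\psi_1,P\psi_1)\neq(\psi_2,P\psi_2)$ or $(\psi_1,P\psi_2)\neq0$. We take the pair $\psi_1,\psi_2$ in the first case and the pair $(\psi_1\pm\psi_2)/\sqrt2$ in the second, and multiply $P$ by a suitable constant.
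\end{proof}

We now prove (b). By Proposition \ref{dos}(i), the strong resolvent convergence of $H_{\Lambda_L}$ and Fatou's lemma, $\E\Tr\chi_xf(H_\xi)\chi_x$ is bounded in $x$ for any continuous $f\ge0$ with compact support in $J$. So $(1+|x|)^{-d}f(H_\xi)^{1/2}$ is almost surely a Hilbert--Schmidt operator. By the generalized eigenfunction expansion \cite{PSW89}, for spectrally almost every $E\in J$ there is a nonzero solution of $H_\xi\psi=E\psi$ with $(1+|x|)^{-d}\psi\in L^2(\R^d)$.

Take $D=\R^d$. By Lemma \ref{twobox} and the Borel--Cantelli lemma, almost surely for every $x$ we have $V\notin F_r^0(x)$ for all large $r$. Let $\psi$ be any solution as above with $E\in J_0$, and choose $x$ with $\chi_x\psi\neq0$. Because $\psi$ grows at most polynomially, $V-E$ is not $e^{-mL}$-good on $Q_L(x)$ for large $L$. It is therefore $e^{-mL}$-good on $Q_L(y)$ whenever $r=|y-x|_\infty$ is large and $L=\lfloor r/3\rfloor$. Hence $\|\chi_y\psi\|$ decays exponentially. This proves that the spectrum is pure point and that all the eigenfunctions decay exponentially. So do their gradients, by \eqref{identity} and Lemma \ref{potential}(i).

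Suppose that some $E\in J_0$ is a multiple eigenvalue. Two real orthonormal eigenfunctions belong to $\cK_R$ for some $R\in\N$. We apply Lemma \ref{separate} and cut off $\varphi_1,\varphi_2$ near the boundary of $Q_\ell(0)$. This shows that, for some $P\in\mathcal P_R$ and any $a$, we have $V\in\cC(Q_\ell(0),P,E,\ell^{-a})$ for all large $\ell$. For fixed $P$ and large $a$, the probability that this holds for some $E\in J_0$ tends to $0$ as $\ell\to\infty$, by Proposition \ref{minami}(iii). Only countably many $P$ occur. Hence the eigenvalues are almost surely simple.

\subsection{Proof of Theorem \ref{criterion} (IV): Poisson limit}\label{sub-poisson}
We first show that most eigenfunctions are of the kind treated in Lemma \ref{separate}.

\begin{lem}\label{tight}
For each large $R$ there exists $R'$ with the following property. Let $D$ be a bounded rectangle, and put
$$\mathcal X=\{x\in\Z^d:V\in F_r^0(x)\text{ for some }r\ge R\}.$$
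Let $\psi$ be a real normalized eigenfunction of $H_D$ with the eigenvalue in $J_0$. Then either $\sum_{x\in\mathcal X}\|\chi_x\psi\|^2\ge1/2$, or $\psi(\cdot+x)\in\cK_{R'}$ for some site $x$ with $\chi_x\psi\neq0$.
\end{lem}

\begin{proof}
Suppose that the first alternative fails, and let $x$ maximize $\|\chi_x\psi\|$ among the sites outside $\mathcal X$. For $r=|y-x|_\infty\ge R$, one of the two cubes in the definition of $F_r^0(x)$ is good. So
$$\|\chi_x\psi\|\,\|\chi_y\psi\|\le e^{-m\lfloor r/3\rfloor}.$$
If $y\notin\mathcal X$, the left hand side dominates $\|\chi_y\psi\|^2$. For large $R$, such sites $y$ thus carry a mass of at most $1/4$, and hence $\|\chi_x\psi\|^2\ge(2R)^{-d}/4$. The same inequality now gives $\|\chi_y\psi\|\le C_Re^{-m|y-x|_\infty/3}$ for all $y$. Since $V\ge-r$ on $Q_{2r}(x)$ for all $r\ge R$, the eigenvalue equation also gives $\|\nabla\psi\|\le C_R$.
\end{proof}

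Let $E$ be an interior point of $J_0$, and let $f\ge0$ be a Lipschitz function with compact support. Put $\eta=L^{-d}$ and $f_L=f((\cdot-E)/\eta)$. Let $I=[E-C\eta,E+C\eta]$ contain $\supp f_L$. To prove (c), it is enough to show
\begin{equation}\label{laplace}
\E\exp(-\Tr f_L(H_{\Lambda_L}))\longrightarrow e^{-\lambda},\qquad\lambda=\nu(E)\int(1-e^{-f}).
\end{equation}

Fix large integers $R$ and $k_0$. Let $\ell=\lfloor L^\e\rfloor$, where $\e>0$ will be taken small depending on $R$ and $k_0$. Let $B_i=Q_\ell(z_i)$ be the cubes contained in $\Lambda_L$ with $z_i\in(2\ell+3)\Z^d$. We set
$$Y_i=\Tr f_L(H_{B_i}),\qquad Z_i=1-e^{-Y_i},\qquad X_i=\Tr1_I(H_{B_i}).$$

\emph{Step 1: Reduction to the small cubes.}
We expand the traces as sums of $\Tr\chi_x(\cdot)$. If $Q_{\sqrt\ell}(x)\subset B_i$, then the terms for $\Lambda_L$ and for $B_i$ differ negligibly in the mean, by Lemma \ref{local}. There are $o(L^d)$ other sites, and each contributes $O(\eta)$ by Proposition \ref{dos}(i). Hence
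$$\E\Big|\Tr f_L(H_{\Lambda_L})-\sum_iY_i\Big|\longrightarrow0.$$
So it remains to study $\E\prod_i(1-Z_i)$.

\emph{Step 2: One cube.}
Let $Z_i'=\Tr(1-e^{-f_L})(H_{B_i})$. Proposition \ref{dos}(i) gives $\sum_i\E Z_i'\to\lambda$. Moreover
$$0\le Z_i'-Z_i\le(X_i-1)_+.$$
Take a real orthonormal eigenbasis of $H_{B_i}$, and consider its elements with the eigenvalue in $I$. The number of those satisfying the first alternative of Lemma \ref{tight} is at most
$$2\sum_{x\in B_i}\sum_{r\ge R}1_{\{V\in F_r^0(x)\}}\Tr\chi_x1_I(H_{B_i}).$$
By Proposition \ref{dos}(ii), its mean is at most $C\ell^d\eta/R$, where $C$ does not depend on $R$ or $\e$.

If two elements satisfy the second alternative, Lemma \ref{separate} shows that
$$V\in\cC(B_i,P(\cdot-x),E,2C\eta)$$
for some $P\in\mathcal P_{R'}$ and some site $x\in B_i$. By Proposition \ref{minami}(ii), this has probability at most $\ell^{c(R)}\eta^2$ for large $L$, with an exponent $c(R)$ independent of $\e$. Also $X_i\le\ell^{2d}$ apart from a negligible contribution, by \eqref{weyl}. Therefore
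$$\sum_i\E(X_i-1)_+\le C/R+\ell^{c(R)+2d}\eta+o(1).$$
For small $\e$, we conclude that $\lambda_L=\sum_i\E Z_i$ satisfies
\begin{equation}\label{mean}
\lambda-C/R-o(1)\le\lambda_L\le\lambda+o(1).
\end{equation}

\emph{Step 3: Several cubes.}
Let $e_k$ be the $k$-th elementary symmetric polynomial in the $Z_i$. We claim that
\begin{equation}\label{factorial}
\E e_k=\lambda_L^k/k!+o(1)\qquad(k\le k_0).
\end{equation}
Call $i\neq j$ neighbors if $|z_i-z_j|_\infty<\ell^\kappa$. For a set of $k$ indices without neighbors, Proposition \ref{key} gives
$$\E\prod Z_i=(1+o(1))\prod\E Z_i+O(\eta^{k+1}).$$
All the $\E Z_i$ are equal. For $\e<1/\kappa$, the proportion of the sets containing neighbors tends to $0$. Hence the sets without neighbors contribute $\lambda_L^k/k!+o(1)$ to $\E e_k$.

Put $\zeta_i=1_{\{X_i\ge1\}}\ge Z_i$, and let $\Gamma$ be the event that $\zeta_i=\zeta_j=1$ for some neighbors $i,j$. The remaining sets contribute at most $\E[(\sum\zeta_i)^k:\Gamma]$. Two cubes $B_i,B_j$ are separated by a slab of width at least $2$. We apply Proposition \ref{minami}(ii) to $B_i\cup B_j\subset Q_{2\ell^\kappa}(z_i)$ and a coordinate function, and sum over the pairs. This gives $\P(\Gamma)\le C\ell^c\eta$, where $c$ depends only on $d$ and $\alpha$.

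Next we divide the indices into $O(\ell^{\kappa d})$ classes without neighbors. By Proposition \ref{dos}(i), $\zeta_i$ is majorized by a functional with the Lipschitz constant $O(1/\eta)$ and the mean $O(\ell^d\eta)$. So Proposition \ref{key} shows that the sum of the $\zeta_i$ over one class has bounded factorial moments of every order. Thus $\E(\sum\zeta_i)^{2k}\le C\ell^{2k\kappa d}$, and
$$\E\Big[\Big(\sum\zeta_i\Big)^k:\Gamma\Big]\le C\ell^{k\kappa d+c/2}\eta^{1/2}.$$
This tends to $0$ for small $\e$, which proves \eqref{factorial}.

Since $0\le Z_i\le1$, the Bonferroni inequalities give
$$\Big|\prod_i(1-Z_i)-\sum_{k<k_0}(-1)^ke_k\Big|\le e_{k_0}.$$
By Step 1, \eqref{mean} and \eqref{factorial}, the upper limit of the error in \eqref{laplace} is at most $C/R+2\lambda^{k_0}/k_0!$. Letting $R,k_0\to\infty$, we complete the proof of Theorem \ref{criterion}.

\section{Proof of Theorem \ref{main}}\label{sec-main}
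\subsection{Verification of the criterion}
By Lemma \ref{solution}(ii), any potential $W\ge1/L$ is $1/4$-good on $Q_L(0)$ for large $L$, whatever $D$ is. We take $E_1=1$. It suffices to find a large $L\ge L^*$ and $E_0\in(E_-,1]$ such that
$$\P(V\ge E_0+1/L\text{ on }Q_L(0))\ge1-L^{-p_0}.$$
If $E_-=-\infty$, we fix $L$ and take $E_0$ sufficiently negative.

Suppose that $E_-=0$, and put $t=\e L^{1/\alpha}$ with a small $\e>0$. If a site $q$ satisfies $t\le|q-x|\le2t$ and $|\xi_q|\le1$, then $V\ge ct^{-\alpha}\ge2/L$ on $Q_0(x)$. The probability that some $x\in Q_L(0)\cap\Z^d$ has no such site is at most $CL^d\exp(-ct^d)$. So we can take $E_0=1/L$ with $L$ large.

In both cases, Theorem \ref{criterion} applies at every $E^*\le E_0$. Since (a)--(c) are local in the energy, they hold on $(E_-,E_0)$. We have $\min V_0>E_-$, and we decrease $E_0$ so that $E_0\le\min V_0$.

\subsection{Positivity of the density of states}
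Fix $E\in(E_-,E_0)$. For a finitely supported family $v=(v_q)$ of vectors in $\R^d$, let $V^t=V_{\xi+tv}$. Let $N_L^t$ be the number of eigenvalues of $H^{V^t}_{\Lambda_L}$ not exceeding $E$. The positivity is reduced to the following:

\begin{prop}\label{shift}
There exist $v$ with $\sum_qv_q=0$ and an event $\Omega'$ of positive probability such that, on $\Omega'$, we have $|\xi_q|\le1$ for $q\in\supp v$ and $N_L^1\ge N_L^0+1$ for all $L$ larger than a constant.
\end{prop}

Indeed, on $\Omega'$ we have $|\partial_tV^t(x)|\le C(1+|x|)^{-\alpha-2}$ for $0\le t\le1$, because $\sum_qv_q=0$. This bound is summable, since $\alpha>d-2$. Moreover, the law of $\xi+tv$ restricted to $\Omega'$ is dominated by $C\P$. Let $g$ be a smooth function that decreases from $1$ to $0$ on $[E-\e,E+\e]$ and is constant elsewhere. Differentiating in $t$, we obtain
\begin{align*}
&\E\big[\Tr g(H^{V^1}_{\Lambda_L})-\Tr g(H^{V^0}_{\Lambda_L}):\Omega'\big]\\
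&\qquad\le C\sum_{x\in\Z^d}(1+|x|)^{-\alpha-2}\int|g'(s)|\,\nu_{\Lambda_L,x}(s)\,ds.
\end{align*}
By Proposition \ref{dos}(i), $E$ is almost surely not an eigenvalue of these operators. We let $\e\to0$ and then $L\to\infty$. The same proposition gives $0<\P(\Omega')\le CN'(E)$.

\begin{proof}[Proof of Proposition \ref{shift}]
Put
$$Y_\xi(x)=V^1(x)-V^0(x)=\sum_q\{u(x-q-\xi_q-v_q)-u(x-q-\xi_q)\}.$$
We first choose $v$ and a real $\varphi\in C_0^\infty(\R^d)$ so that
\begin{equation}\label{well}
\|\nabla\varphi\|^2+\int(V_0+Y_0-E)\varphi^2<0.
\end{equation}
If $u$ is negative somewhere, we move all the scatterers with $|q|\le r$ to the origin. Then $Y_0\le-cr^d$ on a fixed ball for large $r$. If $u\ge0$, we move these scatterers far away instead, and note that $V_0-\sum_{|q|\le r}u(\cdot-q)$ tends to $E_-$ locally uniformly. In both cases \eqref{well} can be achieved.

By moving one more distant scatterer, we arrange $\sum_qv_q=0$ without violating \eqref{well}. Finally we add the displacements $v_{\pm se_j}=\mp(\operatorname{sgn}C_0)e_j$ for $j=1,\dots,d$, where $e_j$ are the coordinate vectors and $s$ is a large integer. This preserves \eqref{well} and $\sum_qv_q=0$. If $|\xi_q|\le1$ on $\supp v$, Taylor's formula gives
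\begin{align*}
Y_\xi(x)&=\sum_q\Big(v_q\otimes(q+\xi_q)+\tfrac12v_q\otimes v_q\Big):\nabla^2u(x)+O_s(|x|^{-\alpha-3})\\
&=-2s(\operatorname{sgn}C_0)\Delta u(x)+O(|x|^{-\alpha-2})+O_s(|x|^{-\alpha-3}),
\end{align*}
where the constant in the middle term does not depend on $s$. We have $\Delta u(x)\sim C_0\alpha(\alpha+2-d)|x|^{-\alpha-2}$. So we can fix $s$, and then $r_1$, such that $\supp\varphi\subset Q_{r_1}(0)$ and
\begin{equation}\label{sign}
Y_\xi(x)\le-|x|^{-\alpha-2}\quad\text{outside }Q_{r_1}(0).
\end{equation}

We abbreviate $Q_r(0)$ to $Q_r$. Let $r_2$ be much larger than $r_1$. Let $\Omega'$ be the event that $|\xi_q|\le\delta$ on $\supp v$ and $|V-V_0|\le\delta$ on $Q_{r_2}$. It has positive probability for any $\delta>0$, because the series in \eqref{operator} converges uniformly on $Q_{r_2}$ and any finite number of displacements can be made small. Let $\mathcal E^t$ be the quadratic form of $H_{\Lambda_L}^{V^t}-E$, where $\Lambda_L\supset Q_{r_2+1}$. For small $\delta$ we have, on $\Omega'$,
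$$\mathcal E^1(\varphi)<0,\qquad V^0-E\ge(\min V_0-E)/2>0\quad\text{on }Q_{r_2}.$$

Let $\psi$ belong to the $N_L^0$-dimensional spectral subspace on which $\mathcal E^0\le0$. We replace $\psi$ in $Q_{r_2}$ by the solution for $V^0-E$ with the same boundary values, and call the result $\widetilde\psi$. Then $\mathcal E^0(\widetilde\psi)\le\mathcal E^0(\psi)\le0$. Let $\vartheta$ be a smooth function which is $0$ on $Q_{r_1}$ and $1$ outside $Q_{r_1+1}$, with $1-\vartheta$ compactly supported in $Q_{r_1+1}$. By the equation for $\widetilde\psi$ and \eqref{identity},
$$\mathcal E^0(\vartheta\widetilde\psi)=\mathcal E^0(\widetilde\psi)+\int|\nabla\vartheta|^2\widetilde\psi^2.$$
Together with \eqref{sign}, this yields
$$\mathcal E^1(\vartheta\widetilde\psi)\le C\|\widetilde\psi\|^2_{L^2(Q_{r_1+1})}-cr_2^{-\alpha-2}\|\widetilde\psi\|^2_{L^2(Q_{r_2}\setminus Q_{r_1+1})}.$$
By Lemma \ref{solution}(ii), the right hand side is nonpositive if $r_2$ was chosen large enough.

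The linear map $\psi\mapsto\vartheta\widetilde\psi$ is injective. Indeed, an element of its kernel vanishes outside $Q_{r_2}$, and $\mathcal E^0$ is positive definite on such functions. The functions $\vartheta\widetilde\psi$ vanish on $Q_{r_1}$, which contains $\supp\varphi$. So together with $\varphi$ they span a space of dimension $N_L^0+1$ on which $\mathcal E^1\le0$. The min-max principle completes the proof.
\end{proof}

\section{Appendix}\label{Appendix}
This section supplies the three lemmas quoted above. The first one concerns the definition of the potential. We put
$$\sigma=\min\{\alpha+2-d,\ \alpha+1-d/2\}>0.$$

\begin{lem}\label{potential}
{\upshape(i)} The series in \eqref{operator} converges locally uniformly almost surely, and $\sup_{Q_0(0)}|V|$ has finite moments of all orders. Almost surely $V(x)=O(1+|x|)$, and $H_\xi$ is essentially self-adjoint on $C_0^\infty(\R^d)$.

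{\upshape(ii)} Let $R\ge\ell^2$, $M\in\N$ and $S\subset\{q\in\Z^d:|q-z|_\infty>R\}$. Outside an event of negligible probability, $\sum_{q\in S}w_q$ is smooth on $Q_\ell(z)$, and its derivatives of order $j\le M$ are bounded there by $\ell R^{-\sigma-j}$.
\end{lem}

\begin{proof}
Put $t=1+|x-q|$. We apply Taylor's formula on the event $|\xi_q|\le t/2$, and use the symmetry of the law of $\xi_q$. This shows that $w_q(x)$ and $\nabla w_q(x)$ have $L^n(\P)$-norms $O(t^{-\alpha-1})$ and means $O(t^{-\alpha-2})$. For independent random variables, the Marcinkiewicz--Zygmund inequality gives
$$\Big\|\sum X_q\Big\|_n\le\sum|\E X_q|+C_n\Big(\sum\|X_q\|_n^2\Big)^{1/2},\qquad n\ge2.$$
Both sums converge because $\sigma>0$. By the Sobolev embedding $W^{1,n}\subset C$ for $n>d$, the series converges in $L^n(\P;C(Q_0(0)))$. By the It\^o--Nisio theorem it converges almost surely in any fixed order. The growth bound follows from the Borel--Cantelli lemma, and the essential self-adjointness from the Faris--Lavine theorem \cite[Theorem X.38]{RS75}.

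For (ii), we may replace $w_q$ by $w_q1_{\{|\xi_q|_\infty\le|q-z|_\infty/2\}}$, which changes the sum only with negligible probability. The new terms are smooth on $Q_\ell(z)$, and each derivative gains a factor $t^{-1}$ in the above bounds. So the derivatives of order $j$ of the sum have $L^n(\P)$-norms $O(R^{-\sigma-j})$. The Sobolev embedding on each unit cube and the Chebyshev inequality give the claim.
\end{proof}

The second lemma concerns solutions in the sense of the introduction. Testing the equation with $\vartheta^2\psi$, where $\vartheta$ is smooth and compactly supported in the cube, we have
\begin{equation}\label{identity}
\|\nabla(\vartheta\psi)\|^2+\int W\vartheta^2\psi^2=\int|\nabla\vartheta|^2\psi^2.
\end{equation}

\begin{lem}\label{solution}
Let $\psi$ be a solution for $W$ on $Q_r=Q_r(x)$, where $r\ge4$.

{\upshape(i)} Let $\vartheta$ be equal to $1$ on $Q_{r-2}$ and supported in $Q_{r-1}$, with first and second derivatives bounded independently of $r$. If $W\ge-w$ with $w\ge1$, then
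$$\|[\Delta,\vartheta]\psi\|\le C\sqrt w\,\|\psi\|_{L^2(Q_r\setminus Q_{r-3})}.$$

{\upshape(ii)} If $W\ge\mu>0$, then for every $n$,
$$\|\psi\|_{L^2(Q_{r/2})}\le C_n(\mu r^2)^{-n}\|\psi\|_{L^2(Q_r)}.$$
\end{lem}

\begin{proof}
For (i), we use \eqref{identity} with a cutoff function supported in $Q_r\setminus Q_{r-3}$ and equal to $1$ on $\supp\nabla\vartheta$. For (ii), we use it with $2n$ nested cutoff functions whose gradients are $O(n/r)$.
\end{proof}

The last lemma compares traces.

\begin{lem}\label{trace}
Let $H=H_D^W$ and $H'=H_{D'}^{W'}$, where $D$ and $D'$ are bounded rectangles. Let $f$ be a Lipschitz function with compact support, and suppose that each operator has at most $\cN$ eigenvalues in $\supp f$. Let $\chi$ be an indicator function. Then
$$|\Tr\chi(f(H)-f(H'))|\le2\cN\delta\Lip f$$
in each of the following cases.

{\upshape(i)} $D=D'$ and $\|W-W'\|_\infty\le\delta$.

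{\upshape(ii)} $W=W'$, and there is $\vartheta\in C_0^\infty(\R^d)$ with $\vartheta\chi=\chi$ such that $D$ and $D'$ coincide near $\supp\vartheta$, and $\|[\Delta,\vartheta]\psi\|\le\delta$ for all normalized eigenfunctions of $H$ and $H'$ with the eigenvalue in $\supp f$.
\end{lem}

\begin{proof}
In case (i), put $\vartheta=1$ and $B=W'-W$. In case (ii), put $B=-[\Delta,\vartheta]$. Let $T=\vartheta f(H)-f(H')\vartheta$. For eigenpairs $(\lambda,\psi)$ of $H$ and $(\lambda',\psi')$ of $H'$, we have
\begin{align*}
(\psi',T\psi)&=(f(\lambda)-f(\lambda'))(\psi',\vartheta\psi),\\
(\lambda'-\lambda)(\psi',\vartheta\psi)&=(\psi',B\psi)=\pm(B\psi',\psi).
\end{align*}
The first expression vanishes unless $\lambda$ or $\lambda'$ is in $\supp f$. By the Bessel inequality, the Hilbert--Schmidt norm of $T$ is at most $\sqrt{2\cN}\,\delta\Lip f$. The rank of $T$ is at most $2\cN$, and $\chi T\chi=\chi(f(H)-f(H'))\chi$. The estimate follows.
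\end{proof}

\end{document}
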